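# Factorization of canonical bases of Fock spaces in every characteristic, and Jantzen filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ariki, Jacon and Lecouvey proved that the $\widehat{\mathfrak{sl}}_e$-canonical basis of a higher level Fock space expands positively in the $\mathfrak{sl}_\infty$-canonical basis. We lift this expansion to an exact functor defined over any field, which gives positivity for the $p$-canonical bases. In characteristic zero we prove that the coefficients are the multiplicities in the layers of a Jantzen filtration, and that these layers are semisimple. Another case of the same theorem gives Yvonne's conjecture on Jantzen filtrations for cyclotomic $q$-Schur algebras.

## 1. Introduction

Fix $e\ge2$, $n\ge1$ and $s\in\mathbb Z^l$. The letters $\lambda,\mu,\nu$ denote $l$-partitions of $n$. Let $G_e$ and $G_\infty$ be Uglov's canonical bases [U] of the Fock space of charge $s$. The main theorem of [AJL] is the unitriangular expansion
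$$G_e(\lambda)=\sum_\nu d_{\lambda\nu}(v)\,G_\infty(\nu),\qquad d_{\lambda\nu}(v)\in\mathbb N[v].\tag{1}$$
It quantizes the Geck–Rouquier factorization of decomposition matrices of Ariki–Koike algebras. The authors suggest that the $d_{\lambda\nu}(v)$ are graded decomposition numbers, and they ask for an interpretation by a Jantzen filtration.

### Previous results

The proof of (1) rests on the positivity of Grojnowski and Haiman's hybrid bases [GH]. That theory has recently been extended and categorified [BMS, MS, XZ], and inverse positivity has been proved [GXZ]. These works concern the ordinary Kazhdan–Lusztig basis, that is, characteristic zero.

The coefficients of $G_e$ are decomposition numbers of cyclotomic Cherednik algebras [RSVV, Lo, W2]. They are also graded decomposition numbers of weighted KLR algebras [W2]. In level one, Shan [Sh] identified them with Jantzen multiplicities. Yvonne [Y] conjectured this in all levels.

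Koszulity identifies the grading filtration with the radical filtration. The comparison with the Jantzen filtration, mentioned in the introduction of [W2], also needs semisimplicity of the Jantzen layers. This is not formal, since Jantzen filtrations depend on the direction of deformation [Wi2, §8]. It is recorded in [PS] as open for singular weights even in level one. For quantum loop algebras and affine Hecke algebras away from roots of unity, Jantzen theorems are proved in [FH, Ci, Dr].

### New results

Choose rational numbers $\tau_1\le\dots\le\tau_l<\tau_1+e$, and put
$$\sigma_m=s_m+\tau_m,\qquad h(\lambda)=\sum_{(r,c,m)\in\lambda}(c-r+\sigma_m).$$
Here $(r,c,m)$ is the node in row $r$ and column $c$ of component $m$. With $\zeta=\exp(2\pi\sqrt{-1}/e)$, the choice of $\tau$ corresponds to the deformation
$$q=\zeta\exp(t),\qquad Q_m=\zeta^{s_m}\exp(\sigma_mt)\tag{2}$$
of the Hecke parameters. The case $\tau=0$ gives $Q_m=q^{s_m}$, the setting of [AJL].

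Let $k$ be any field. Section 2 recalls Webster's graded cell and simple modules over $k$. They are denoted $\Delta(\lambda),L(\lambda)$ for the cyclic quiver. They are denoted $\tilde\Delta(\lambda),\tilde L(\lambda)$ for a union of $A_\infty$ quivers, one for each distinct value of the $\tau_m$. Put
$$G^k_e(\lambda)=\sum_\mu[\Delta(\mu):L(\lambda)]_v\,\mu,\qquad G^k_\tau(\lambda)=\sum_\mu[\tilde\Delta(\mu):\tilde L(\lambda)]_v\,\mu .$$
For $\tau=0$ write $G^k_\infty=G^k_\tau$.

In characteristic zero, $G_e^k=G_e$ and $G^k_\infty=G_\infty$ [W2, Theorem B]. In characteristic $p$ these are the $p$-canonical bases. They can differ from the canonical bases even for $e=\infty$ [Wi1]. If the $\tau_m$ are distinct, then $G_\tau^k(\lambda)=\lambda$, because a partition is determined by its multiset of contents.

**Theorem A.** *Over any field $k$ there is an exact functor $\operatorname{Ind}$ of graded modules with $\operatorname{Ind}\tilde\Delta(\nu)\cong\Delta(\nu)$. Put $M(\nu)=\operatorname{Ind}\tilde L(\nu)$. Then*
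$$G^k_e(\lambda)=\sum_\nu d^k_{\lambda\nu}(v)\,G^k_\tau(\nu),\qquad d^k_{\lambda\nu}(v)=[M(\nu):L(\lambda)]_v\in\mathbb N[v,v^{-1}].$$
*Moreover $d^k_{\lambda\lambda}=1$, and for $\nu\ne\lambda$ we have $d^k_{\lambda\nu}=0$ unless $h(\nu)<h(\lambda)$.*

In characteristic zero, (2) gives a deformation $\boldsymbol\Delta(\nu)$ of $\Delta(\nu)$ over $k[t]$. Its cell form is a map $\phi:\boldsymbol\Delta(\nu)\to\boldsymbol\Delta(\nu)^\vee$. The Jantzen submodule $J^i\Delta(\nu)$ is the image of $\phi^{-1}(t^i\boldsymbol\Delta(\nu)^\vee)$ in $\Delta(\nu)$. We allow $\phi$ to have a kernel.

**Theorem B.** *Let $\operatorname{char}k=0$. Then $\Delta(\nu)/\bigcap_iJ^i\Delta(\nu)=M(\nu)$, every layer $J^i\Delta(\nu)/J^{i+1}\Delta(\nu)$ is semisimple, and*
$$d^k_{\lambda\nu}(v)=\sum_{i\ge0}\big[J^i\Delta(\nu)/J^{i+1}\Delta(\nu):L(\lambda)\big]\,v^i .$$

For $\tau=0$, Theorem A extends (1) to every characteristic, and Theorem B gives a Jantzen interpretation of each coefficient in (1). For distinct $\tau_m$, Theorem B is the Jantzen conjecture for standard modules in arbitrary level. Section 7 gives the consequences for Hecke and Schur algebras. To my knowledge these statements are new, apart from the cases credited above. Our Jantzen filtrations are on the Hecke algebra side; we do not treat the affine Lie algebra modules in the last section of [AJL].

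## 2. Weighted KLR categories

Let $R=k[t]$ in characteristic zero. In positive characteristic let $R=k$ and omit all terms involving $t$. A subscript $0$ denotes reduction modulo $t$. Put $P=R[y_1,\dots,y_n]$, with $\deg t=\deg y_a=2$.

Choose real numbers $0<\theta_1<\dots<\theta_l<e$ and put $\vartheta_m=s_m+\theta_m$. Ordering nodes of equal residue by $c-r+\vartheta_m$ gives the order used in [AJL]. Webster numbers the components in the opposite order.

We use two sets of colours, with distinguished elements $\rho_m$:
$$I=\mathbb Z/e,\quad \rho_m=s_m;\qquad\qquad \tilde I=\mathbb Z\times\{\tau_1,\dots,\tau_l\},\quad\rho_m=(s_m,\tau_m).$$
In $\tilde I$, integers are added to the first coordinate. The definitions and facts (W1), (W2), (U) below apply to both sets. A tilde indicates the version for $\tilde I$.

### Definition

Let $X=I^n\times\mathbb R^n$. The component $\{\mathbf i\}\times\mathbb R^n$ has the following walls $H=\{\varphi_H=0\}$, with labels $\chi_H$.

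| wall | present when | $\varphi_H$ | $\chi_H$ |
|---|---|---|---|
| root | $i_b=i_a$, $a<b$ | $x_b-x_a$ | $y_b-y_a$ |
| ghost | $i_b=i_a+1$ | $x_b-x_a-1$ | $y_b-y_a-t$ |
| red | $i_a=\rho_m$ | $x_a-\vartheta_m$ | $y_a-\sigma_mt$ |

Ghost and red walls are called *matter walls*. A *loading* is a point of $X$ on no wall. A generic path between loadings gives an operator on $P$, by composing the following.

* Crossing a matter wall from the negative to the positive side acts by $\chi_H$. The opposite crossing acts by $1$. Both have degree $1$.
* Crossing a root wall from $x_a<x_b$ to $x_a>x_b$ acts by $\partial_{ab}=(y_a-y_b)^{-1}(1-s_{ab})$, where $s_{ab}$ is the transposition. It has degree $-2$.

The graded category $\mathcal W$ has the loadings as objects. Its morphisms are the operators generated by path operators, multiplication by $P$, and permutations $w:x\to wx$ of degree $0$, for $w\in\mathfrak S_n$. This is the reduced weighted KLR category in its faithful polynomial representation [W1, §2]. Reversing paths and inverting permutations gives an anti-involution $*$ fixing $P$.

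The *steadied quotient* $\mathcal A$ is obtained by killing the loadings with $\min x_a<\min\vartheta_m-n$.

A module is a graded $R$-linear covariant functor to graded $R$-modules, and $v$ raises degrees by one. The dual $N^\vee(x)=\operatorname{Hom}_R(N(x),R)$ is a module via $*$. The *weight* of a loading is its multiset of colours. There are no nonzero morphisms between different weights.

### Known structure

Call a path *minimal* if it crosses each wall at most once.

**(W1) Basis theorem** [W1, Theorem 2.8]. *For each $w$ such that $wx$ lies in the component of $x'$, choose a minimal path from $wx$ to $x'$, with operator $\psi_w$. Then the $\psi_ww$ form a basis of $\mathcal W(x,x')$ as a right $P$-module.*

Expanding the divided differences gives
$$\psi_ww=\pm\frac{\prod_{H\text{ matter, crossed from }-\text{ to }+}\chi_H}{\prod_{H\text{ root, crossed}}\chi_H}\;w+\sum_uf_uu.\tag{3}$$
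Here $f_u\in\operatorname{Frac}P$, and each $ux$ is separated from $x'$ by fewer root walls than $wx$ is. Hence the choice of minimal paths is immaterial. The version of (W1) with parameter $t$ also follows from the argument for (W3) in Section 6.

Give the node $(r,c,m)$ the colour $\rho_m+c-r$. Let $\operatorname{Tab}(\lambda,x)$ be the set of colour-preserving bijections $\mathsf s:\lambda\to\{1,\dots,n\}$ such that the numbers
$$x_{\mathsf s(r,c,m)}-(s_m+c-r)$$
exceed $\theta_m$ and increase strictly along rows and columns. Let $x_\lambda$ be the loading that places the node $(r,c,m)$ at $\vartheta_m+c-r+(r+c)\varepsilon$, for small $\varepsilon>0$.

**(W2) Cellular basis** ([W2]; see also [Bo] for arbitrary ground rings). *There are homogeneous elements $C_{\mathsf s}\in\mathcal A(x_\lambda,x)$, for $\mathsf s\in\operatorname{Tab}(\lambda,x)$, such that the products $C_{\mathsf s}C_{\mathsf t}^*$ for tableaux of equal shape form a cellular $R$-basis of $\mathcal A$. The set $\operatorname{Tab}(\lambda,x_\mu)$ is empty unless $\mu\le\lambda$ in the cell order. The set $\operatorname{Tab}(\lambda,x_\lambda)$ has one element, for which $C_{\mathsf s}=1$.*

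Thus the cell module $\boldsymbol\Delta(\lambda)$ is generated in degree $0$ at $x_\lambda$, and its value at $x$ is free of rank $|\operatorname{Tab}(\lambda,x)|$. Its reduction $\Delta(\lambda)$ has a graded self-dual, absolutely simple head $L(\lambda)$, which does not occur in the radical. Up to shift, the $L(\lambda)$ are all the graded simple $\mathcal A$-modules.

Say that a $\mathcal W$-module $N$ has *type $\lambda$* if $N(x)=0$ whenever $\operatorname{Tab}(\lambda,x)=\emptyset$. Such a module factors through $\mathcal A$, and
$$\operatorname{Hom}(\boldsymbol\Delta(\lambda),N)=N(x_\lambda).\tag{U}$$
Indeed, the kernel of $\mathcal A(x_\lambda,-)\to\boldsymbol\Delta(\lambda)$ is spanned by basis elements that factor through some $x_\mu$ with $\mu>\lambda$, and $N(x_\mu)=0$. In particular $\operatorname{Hom}(\boldsymbol\Delta(\lambda),\boldsymbol\Delta(\lambda)^\vee)=R\phi$, with $\phi$ of degree $0$.

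**Remark 1.** The definition of $\mathcal W$ makes sense for other $\vartheta$ and $\sigma$. Keep the labels fixed and move $\vartheta$ continuously, so that none of the numbers
$$\vartheta_m-\vartheta_{m'}+N\qquad(m\ne m',\ |N|\le n-1,\ N\equiv s_{m'}-s_m \bmod e)$$
vanishes. Then $\mathcal W$, $\mathcal A$ and the cell modules do not change.

To see this, note that the faces of the arrangement are defined by difference constraints on $0,x_1,\dots,x_n$. Their solvability depends only on the signs of the sums of constants around simple cycles. The sums that depend on $\vartheta$ are among the displayed numbers. Also, for small $\varepsilon$, no $x_\lambda$ meets a wall during the motion. In particular, the choice of $\theta$ above is immaterial.

## 3. The induction functor

Let $\pi:\tilde X\to X$ reduce the colours modulo $e$ and keep the positions. For a colour $\kappa=(j,\eta)\in\tilde I$, put $p(\kappa)=j+\eta$. The substitution $z_a=y_a-p(\kappa_a)t$ removes $t$ from all labels of $\tilde X$. Therefore
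$$\tilde{\mathcal W}=\tilde{\mathcal W}_0\otimes_kR .$$

Choose disjoint open intervals $U_\eta\subset(0,e)$, ordered like the values $\eta\in\{\tau_1,\dots,\tau_l\}$, with $\theta_m\in U_{\tau_m}$. Put $U(j,\eta)=j+U_\eta$. For colours $\kappa$ with a given residue, the intervals $U(\kappa)$ are disjoint and ordered like the numbers $p(\kappa)$.

The *base cube* of the component of $\tilde X$ with colours $(\kappa_a)$ is $\prod_aU(\kappa_a)$. A loading of $\tilde X$ is *based* if it lies in its base cube. For example, $\tilde x_\lambda$ is based.

Fix a component of $\tilde X$ and identify it with its image in $X$. A wall of $X$ is *local* if it is also a wall of this component of $\tilde X$. Let $\langle H\rangle\in\mathbb Q$ be the value of the linear form $\chi_H$ in the table at $t=1$, $y_a=p(\kappa_a)$.

**Lemma 2.** *(a) Every chamber of $\tilde X$ contains a based loading.*

*(b) A wall $H$ is local if and only if $\langle H\rangle=0$. If $H$ is not local, then $\varphi_H$ has the sign of $\langle H\rangle$ on the whole base cube.*

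*Proof.* Write $\kappa_a=(j_a,\eta_a)$ and $u_a=x_a-j_a$.

(a) Each local wall has the form $u_a=u_b$ with $\eta_a=\eta_b$, or $u_a=\theta_m$ with $\eta_a=\tau_m$. For each $\eta$, choose an increasing homeomorphism $\mathbb R\to U_\eta$ fixing those $\theta_m$ with $\tau_m=\eta$. Apply it to all $u_a$ with $\eta_a=\eta$. This preserves the chamber and produces a based loading.

(b) On the base cube, every wall satisfies
$$\varphi_H=Ne+u-u',\qquad\langle H\rangle=Ne+\eta-\eta',$$
with $N\in\mathbb Z$, $u\in U_\eta$ and $u'\in U_{\eta'}$. For a red wall, $u'=\theta_m$. The wall is local exactly when $N=0$ and $\eta=\eta'$. If $N\ne0$, both expressions have the sign of $N$. If $N=0$ and $\eta\ne\eta'$, both have the sign of $\eta-\eta'$. ∎

Let $\mathcal B\subset\tilde{\mathcal W}$ be the full subcategory of based loadings. By (a), the inclusion is an equivalence.

By (W1), morphisms in $\mathcal B$ are spanned by products of polynomials, permutations, and paths inside base cubes. By (b), such paths cross only local walls. They therefore define the same operators, of the same degrees, in $\mathcal W$. We obtain a graded functor $\pi:\mathcal B\to\mathcal W$. Define
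$$\operatorname{Ind}N=\mathcal W\otimes_{\mathcal B}N .$$
This is left adjoint to restriction along $\pi$.

For a lift $\tilde x$ of a loading $x$, consider the nonlocal walls separating $\tilde x$ from its base cube. Let $\delta(\tilde x)$ be the number of matter walls among them minus twice the number of root walls.

**Proposition 3.** *There are isomorphisms of graded $R$-modules, natural in $N$,*
$$(\operatorname{Ind}N)(x)\cong\bigoplus_{\tilde x\in\pi^{-1}(x)}v^{\delta(\tilde x)}N(\tilde x).\tag{4}$$
*In particular, $\operatorname{Ind}$ is exact.*

*Proof.* For each lift $\tilde x$, choose a based loading $\tilde x^\flat$ in its chamber, with $\tilde x^\flat=\tilde x$ if $\tilde x$ is based. Choose a minimal path from $\pi\tilde x^\flat$ to $x$, with operator $\psi_{\tilde x}$. It crosses only nonlocal walls and has degree $\delta(\tilde x)$. For based $\beta$, consider the map
$$\bigoplus_{\tilde x}v^{\delta(\tilde x)}\mathcal B(\beta,\tilde x^\flat)\longrightarrow\mathcal W(\pi\beta,x),\qquad(f_{\tilde x})\mapsto\sum\psi_{\tilde x}\,\pi(f_{\tilde x}).$$
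It is natural in $\beta$.

By (W1), the target has a basis indexed by those $w$ for which $w\pi\beta$ has the colours of $x$. For each such $w$, exactly one lift $\tilde x$ has the colours of $w\beta$. So the same set indexes a basis of the source.

A minimal path from $w\beta$ to $\tilde x^\flat$ inside the cube crosses only local walls. Its concatenation with the path defining $\psi_{\tilde x}$ is therefore minimal. Our map thus sends a right $P$-basis to a right $P$-basis. It is an isomorphism of right $\mathcal B$-modules, and tensoring with $N$ gives (4). ∎

For a loading $\tilde x$ with colours $(\kappa_a)$, put $h(\tilde x)=\sum_ap(\kappa_a)$. Then $h(\tilde x_\nu)=h(\nu)$.

**Lemma 4.** *Let $N$ be a $\tilde{\mathcal W}$-module of type $\nu$. If $\beta$ is based and $h(\beta)\le h(\nu)$, then the unit map $N(\beta)\to(\operatorname{Ind}N)(\pi\beta)$ is an isomorphism.*

*Proof.* Let $\beta$ have positions $x_a$ and colours $\kappa'_a$. Let $\tilde x$ be a lift of $\pi\beta$, with colours $\kappa_a$, such that $N(\tilde x)\ne0$. Then $\operatorname{Tab}(\nu,\tilde x)\neq\emptyset$. Hence $h(\tilde x)=h(\nu)$, and $x_a>\inf U(\kappa_a)$ for all $a$.

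Since $x_a\in U(\kappa_a')$, we get $p(\kappa'_a)\ge p(\kappa_a)$, with equality only if $\kappa_a'=\kappa_a$. Now $h(\beta)\le h(\tilde x)$ forces $\tilde x=\beta$. So only this term contributes to (4). ∎

### Proof of Theorem A

A tableau in $\operatorname{Tab}(\nu,x)$ determines a unique lift of the colours of $x$ for which it remains colour-preserving. Hence
$$\operatorname{Tab}(\nu,x)=\bigsqcup_{\tilde x\in\pi^{-1}(x)}\operatorname{Tab}(\nu,\tilde x).$$
By (4), the module $\operatorname{Ind}(\tilde\Delta(\nu)\otimes R)$ is $R$-free with the same ranks as $\boldsymbol\Delta(\nu)$. In particular it has type $\nu$. It is generated in degree $0$ at $x_\nu$, so by (U) it is a graded quotient of $\boldsymbol\Delta(\nu)$. Equality of ranks gives
$$\operatorname{Ind}(\tilde\Delta(\nu)\otimes R)\cong\boldsymbol\Delta(\nu),\qquad\operatorname{Ind}\tilde\Delta(\nu)\cong\Delta(\nu).\tag{5}$$

Apply $\operatorname{Ind}$ to a graded composition series of $\tilde\Delta(\mu)$. By exactness,
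$$[\Delta(\mu):L(\lambda)]_v=\sum_\nu[\tilde\Delta(\mu):\tilde L(\nu)]_v\,[M(\nu):L(\lambda)]_v .$$
This is the asserted expansion.

For triangularity, restrict $M(\nu)$ to the based loadings with $h\le h(\nu)$. By Lemma 4 the result is the simple module $\tilde L(\nu)$. So exactly one composition factor of $M(\nu)$, counted with multiplicity, has nonzero restriction.

Every $L(\lambda)$ with $h(\lambda)\le h(\nu)$ has nonzero restriction, since $L(\lambda)(x_\lambda)\ne0$. Finally, $M(\nu)$ is a nonzero quotient of $\Delta(\nu)$, so it has $L(\nu)$ as its head. Hence $d^k_{\nu\nu}=1$, and no other $L(\lambda)$ with $h(\lambda)\le h(\nu)$ occurs. ∎

**Example.** Take $e=2$, $s=(0,0)$, $\tau=0$ and $\nu=((1),(1,1))$. At positions $0\ll x_1\ll x_2\ll x_3$, the character of $\tilde L(\nu)$ is
$$(v+v^{-1})[0,0,-1]+[0,-1,0].$$
The two values of $\delta$ are $2$ and $1$. So at these positions $M(\nu)$ has character
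$$v^2(v+v^{-1})[0,0,1]+v[0,1,0].$$
This recovers the row $(v,v^2,0)$ of the relative matrix computed in [AJL, §4.3].

## 4. Recognizing the deformation of $M(\nu)$

In Sections 4–6, $k$ has characteristic zero. Fix $\nu$, write $\tilde L=\tilde L(\nu)$, and put $\mathbf M=\operatorname{Ind}(\tilde L\otimes R)$. By (4) and (5), this is an $R$-free quotient of $\boldsymbol\Delta(\nu)$ whose reduction is $M(\nu)$. Let $\mathcal B_\nu\subset\mathcal B$ consist of the loadings with the weight of $\tilde x_\nu$. By Lemma 4, $\mathbf M$ restricts to $\tilde L\otimes R$ on $\mathcal B_\nu$.

**Lemma 5.** *Every nonzero submodule $N\subset\mathbf M$ has nonzero restriction to $\mathcal B_\nu$.*

*Proof.* Extend scalars to $k(t)$. For $i\in I$, the coefficients of the polynomial $\prod_{a:\,i_a=i}(\xi-y_a)$ commute with all morphisms of $\mathcal W$.

On $\tilde L\otimes R$, substitute $y_a=z_a+p(\kappa_a)t$. Homogeneous central elements of $\tilde{\mathcal W}_0$ of positive degree kill $\tilde L$. So this polynomial acts on $\tilde L\otimes R$, and hence on $\mathbf M$, by the scalar $\prod(\xi-p(\kappa)t)$. The product runs over the colours $\kappa$ of the nodes of $\nu$ of residue $i$.

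Suppose $N(x)\ne0$. It follows that $N(x)$ contains a joint eigenvector with $y_a=p(\kappa_a)t$, where $(\kappa_a)$ are the colours of a lift $\tilde x$ having the weight of $\tilde x_\nu$. Move from $x$ to $\pi\tilde x^\flat$, crossing only nonlocal walls. We claim that a nonzero eigenvector with these eigenvalues survives each crossing.

A matter crossing commutes with the $y_a$. Its composite with the reverse crossing acts on the eigenvector by $\langle H\rangle t$, which is nonzero by Lemma 2.

At a root wall, $s_{ab}$ exchanges the two adjacent chambers. So the operator $1=(y_a-y_b)\partial_{ab}+s_{ab}$ is an isomorphism between them, and it commutes with the $y_a$.

This proves the claim, and so $N(\pi\tilde x^\flat)\neq0$. ∎

**Proposition 6.** *Let $N$ be a $\mathcal W$-module such that each $N(x)$ is free over $R$ with the same graded rank as $\mathbf M(x)$. Then $N\cong\mathbf M$.*

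*Proof.* Let $N'$ be the restriction of $N$ to $\mathcal B_\nu$, viewed as a $\tilde{\mathcal W}$-module. It has the graded ranks of $\tilde L\otimes R$, so it has type $\nu$. By (U), a generator of $N'(\tilde x_\nu)$ gives a degree $0$ map of $\tilde{\mathcal W}_0$-modules $\tilde\Delta(\nu)\to N'$ that is nonzero modulo $t$.

Thus $\tilde L$ is a subquotient of $N'/tN'$, and by dimensions $N'/tN'\cong\tilde L$. All composition factors of each $N'/t^iN'$ are therefore shifts of $\tilde L$. Hence our map kills the radical of $\tilde\Delta(\nu)$. It induces a map $\tilde L\otimes R\to N'$ that is an isomorphism modulo $t$, and so is an isomorphism.

By adjunction we obtain a map $\mathbf M\to N$ that is an isomorphism on $\mathcal B_\nu$. It is injective by Lemma 5. It is surjective because the graded ranks agree. ∎

## 5. A hard Lefschetz statement

All the modules and forms in Theorem B are defined over $\mathbb Q$, and the simple modules are absolutely simple. So we may take $k=\overline{\mathbb Q}_\ell$.

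Varieties will be over the algebraic closure of a finite field of large characteristic different from $\ell$. We call a complex *pure* if it comes from a pure complex over a finite subfield. We use the theory of weights, the decomposition theorem and relative hard Lefschetz from [BBD].

The next proposition is a relative form of the "fundamental example" of Bernstein and Lunts [BL, §14]. Such statements are applied to Jantzen filtrations in [FH], and a closely related relative version appears in [Dr, Appendix A]. I claim no novelty for this step, and give a proof in the form needed.

Let $\mathbb G_m$ act linearly on $E=E^-\oplus E^0\oplus E^+$, decomposed by the signs of the weights. Write $H^\bullet_{\mathbb G_m}(\mathrm{pt})=k[t]$. With $\mathrm{pr}:E^0\oplus E^+\to E^0$ the projection, put
$$\operatorname{Res}K=\mathrm{pr}_!\big(K|_{E^0\oplus E^+}\big)[\dim E^+].$$

**Proposition 7.** *Let $S$ be a simple perverse sheaf on $E^0$. There are graded $k[t]$-linear functors $F^!,F^*$ from $D^b_{\mathbb G_m}(E)$ to graded $k[t]$-modules, and a natural map $\iota:F^!\to F^*$, such that the following hold for every pure equivariant perverse sheaf $K$.*

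*(a) The modules $F^!K$ and $F^*K$ have finite homogeneous $k[t]$-bases $(m_j)$ and $(n_j)$ with*
$$\deg m_j=a_j,\qquad\deg n_j=-a_j,\qquad\iota(m_j)=t^{a_j}n_j .$$

*(b) The graded rank of $F^*K$ is $\sum_d[{}^pH^d(\operatorname{Res}K):S]\,v^d$.*

*Proof.* **Reduction to a contracting action.** Let $\Phi$ be the Fourier–Deligne transform in the variable $E^+$. It is defined equivariantly, since the pairing of $E^+$ with its dual is invariant. It preserves perversity and purity [KL].

The sheaf $K'=\Phi K$ lives on $E^0\oplus V$, where $V=E^-\oplus(E^+)^*$ has only negative weights. Let $i$ be the inclusion of $E^0$, let $j$ be the inclusion of its complement, and let $r$ be the projection to $E^0$. Base change gives $i^*K'=\operatorname{Res}K$.

The contraction principle [Br] gives $i^*K'=r_*K'$ and $i^!K'=r_!K'$. The functors $i^*,r_!$ preserve upper bounds on weights, and $i^!,r_*$ preserve lower bounds. So both complexes are pure.

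**The functors.** Let $\varrho:E^0\times B\mathbb G_m\to E^0$ be the projection. For $?\in\{!,*\}$, define
$$F^?K=\bigoplus_d\operatorname{Hom}\big(S,{}^pH^d(\varrho_*i^?\Phi K)\big).$$
Let $\iota$ come from the natural map $i^!\to i^*$.

Put $Y=i^?K'$. Approximating $B\mathbb G_m$ by projective spaces shows that $\varrho_*Y$ is pure, so its perverse cohomology sheaves are semisimple. In the Gysin sequence
$${}^pH^{d-2}(\varrho_*Y)(-1)\xrightarrow{\,t\,}{}^pH^d(\varrho_*Y)\to{}^pH^d(Y)\to{}^pH^{d-1}(\varrho_*Y)(-1),$$
the last map vanishes by weights, for every $d$. Hence $F^?K$ is free, with graded rank $\sum_d[{}^pH^dY:S]v^d$. This proves (b).

Since $i^*$ is right exact and $i^!$ is left exact for the perverse t-structure, $F^*K$ has its basis in degrees $\le0$, and $F^!K$ has its basis in degrees $\ge0$.

**The cokernel.** Consider the triangle $i^!K'\to i^*K'\to i^*j_*j^*K'\to$. Let $f:E^0\times\mathbb P(V)\to E^0$ be the projection, where $\mathbb P(V)$ is the weighted projective space. By contraction,
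$$\varrho_*i^*j_*j^*K'=f_*\bar K[1],$$
where $\bar K[1]$ is the direct image of $j^*K'$ from the quotient stack to its coarse space.

Locally, this direct image is a finite direct image followed by invariants under a finite cyclic group. So $\bar K$ is pure and perverse. The class $t$ acts as a nonzero multiple of an ample class.

Put $C^d=\operatorname{Hom}(S,{}^pH^{d+1}f_*\bar K)$. Then $C=\bigoplus C^d$ is finite-dimensional, and relative hard Lefschetz gives
$$t^a:C^{-1-a}\xrightarrow{\ \sim\ }C^{-1+a}\qquad(a\ge0).\tag{6}$$
All terms in the long exact sequence of perverse cohomology are semisimple, so $\operatorname{Hom}(S,-)$ keeps it exact. The connecting map from the torsion module $C$ to the free module $F^!K$ is zero. We obtain an exact sequence
$$0\to F^!K\to F^*K\to C\to0 .$$

By graded Smith normal form, there are homogeneous bases with $\iota(m_j)=t^{a_j}n_j$. If $a_j>0$, the summand $k[t]n_j/(t^{a_j}n_j)$ of $C$ is centred in degree $-1$ by (6). Hence $\deg n_j=-a_j$ and $\deg m_j=a_j$. If $a_j=0$, then $0\le\deg m_j=\deg n_j\le0$. This proves (a). ∎

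## 6. Proof of Theorem B

### Sheaves on quiver representations

Let $\mathbf i$ be the colours of $x_\nu$. Take an $I$-graded vector space $\bigoplus V_i$ with a basis coloured by $\mathbf i$, and put
$$G=\prod_iGL(V_i),\qquad E=\bigoplus_i\operatorname{Hom}(V_i,V_{i+1})\oplus\bigoplus_mV_{\rho_m}.$$
Let $T\subset G$ be the diagonal torus, with characters $y_a$. Let $D$ be a positive common denominator of the $\sigma_m$, and let $t$ be $D$ times the standard character of $\mathbb T=\mathbb G_m$.

Let $\mathbb T$ act on the Hom spaces with weight $-t$, and on the $m$-th framing summand with weight $-\sigma_mt$. Then $E$ is a sum of lines $E_H$ of weight $\chi_H$, one for each matter wall.

For a loading $x$ with colours $\mathbf i$, put $E_x=\bigoplus_{\varphi_H(x)>0}E_H$. It is stable under the Borel subgroup $B_x$ with roots $y_a-y_b$ for $x_a>x_b$. Let $\mathcal L_x$ be the direct image of the constant perverse sheaf under the projective map $G\times^{B_x}E_x\to E$.

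**(W3)** ([W1, Theorem B], extending [VV2].) *Compatibly with composition and grading,*
$$\mathcal W(x,x')\cong\operatorname{Ext}^\bullet_{G\times\mathbb T}(\mathcal L_x,\mathcal L_{x'}).$$
*The same holds for $\tilde{\mathcal W}$.*

We recall the standard proof, to show that it applies with the extra torus and over our ground field. The Ext group is the equivariant Borel–Moore homology of the fibre product over $E$ [CG, §8.6]. That fibre product is stratified by the vector bundles
$$Z_w=G\times^{B_{wx}\cap B_{x'}}(E_{wx}\cap E_{x'}).$$
Hence the Ext group is free over $P$ on the classes $[\overline{Z_w}]$.

By torus localization, $[\overline{Z_w}]$ acts on equivariant cohomology, which is $P$, by an operator of the form (3). In particular the action is faithful. The generators of $\mathcal W$ are realized by Chern classes, relabellings, pull-back and push-forward along inclusions $E_x\subset E_{x'}$, and push-pull along $\mathbb P^1$-bundles. So $\mathcal W(x,x')$ is contained in the Ext group. Comparing leading terms in (3) shows that the $\psi_ww$ form a basis of the Ext group, which gives equality.

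By the decomposition theorem, each $\mathcal L_x$ is a sum of shifts of pure simple perverse sheaves $K$. By (W3), any $\mathcal W$-module can be evaluated on these summands.

The Ext algebra of the distinct $K$ is nonnegatively graded, and its degree $0$ part is a product of copies of $k$. So each $K$ gives a simple module $L_K$, which is $k$ in degree $0$ at $K$ and zero at the other summands. Up to shift, these are all the graded simple modules of this weight.

The space $L_K(x)$ is the graded multiplicity space of $K$ in $\mathcal L_x$. By relative hard Lefschetz, its graded dimension is invariant under $v\mapsto v^{-1}$. Thus each self-dual module $L(\lambda)$ of this weight is some $L_K$, without a shift. The same discussion applies to $\tilde{\mathcal W}$.

### Computing the restriction

Let $\boldsymbol\kappa=(\kappa_a)$ be the colours of $\tilde x_\nu$. Let $\gamma:\mathbb G_m\to T\times\mathbb T$ be the cocharacter on which $y_a$ has weight $Dp(\kappa_a)$ and $t$ has weight $D$. We restrict equivariance along $\gamma$ and apply Section 5.

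The weight of $\gamma$ on $E_H$ is $D\langle H\rangle$. Let $G^0\subset G^{\ge0}$ be the centralizer and the nonnegative parabolic subgroup of $\gamma$ in $G$. Put $g=\dim G/G^{\ge0}$.

By Lemma 2(b), $(G^0,E^0)$ is the pair attached to the component $\boldsymbol\kappa$ of $\tilde X$. It carries the sheaves $\tilde{\mathcal L}_{\tilde x}$, defined by relabelling for every $\tilde x$ of the weight of $\tilde x_\nu$.

The next calculation is modelled on Lusztig's restriction formula [Lu, §9.2] and on the passage from the cyclic to the linear quiver in [VV1].

**Lemma 8.** *The complex $\operatorname{Res}\mathcal L_x$ has the same perverse cohomology multiplicities as $\bigoplus_{\tilde x}\tilde{\mathcal L}_{\tilde x}[\delta(\tilde x)+g]$. The sum runs over the lifts of $x$ with the weight of $\tilde x_\nu$.*

*Proof.* Put $E^{\ge0}=E^0\oplus E^+$. Stratify the preimage of $E^{\ge0}$ in $G\times^{B_x}E_x$ by the $G^{\ge0}$-orbits on $G/B_x$. The orbits are indexed by $w\in\operatorname{Stab}(\boldsymbol\kappa)\backslash\operatorname{Stab}(\mathbf i)$, with stabilizers taken in $\mathfrak S_n$. Equivalently, they are indexed by the lifts $\tilde x=w^{-1}(\boldsymbol\kappa,wx)$.

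Put $x'=wx$. The map from the corresponding stratum to $E^0$ factors through
$$G^{\ge0}\times^{G^{\ge0}\cap B_{x'}}(E_{x'}\cap E^{\ge0})\longrightarrow G^0\times^{G^0\cap B_{x'}}(E_{x'}\cap E^0).\tag{7}$$
The target of (7) is the variety defining $\tilde{\mathcal L}_{\tilde x}$.

Let $m_{\epsilon\epsilon'}$ count the nonlocal matter walls with sign $\epsilon$ on the base cube and sign $\epsilon'$ at $x'$. Let $b$ count the nonlocal root walls separating the cube from $x'$. By Lemma 2(b):

* the map (7) is an iterated affine bundle of rank $m_{++}+b$;
* the dimension of $G\times^{B_x}E_x$ exceeds that of the target of (7) by $g+m_{++}+m_{-+}$;
* $\dim E^+=m_{++}+m_{+-}$.

So this stratum contributes $\tilde{\mathcal L}_{\tilde x}$ shifted by
$$(g+m_{++}+m_{-+})-2(m_{++}+b)+(m_{++}+m_{+-})=g+\delta(\tilde x).$$
With their Tate twists, all contributions are pure of the same weight. Hence the connecting maps in perverse cohomology vanish. ∎

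### Conclusion

Let $S$ be the simple perverse sheaf on $E^0$ corresponding to $\tilde L$. Since $G^0\times\mathbb T$ is connected, forgetting equivariance does not change multiplicities.

By (W3), the assignments $N^!(x)=F^!\mathcal L_x$ and $N^*(x)=F^*\mathcal L_x$ define $\mathcal W$-modules. We extend them by relabelling, and by zero to other weights. Proposition 7(b) and Lemma 8 give
$$\operatorname{rk}_vN^*(x)=\sum_{\tilde x}v^{-g-\delta(\tilde x)}\dim_v\tilde L(\tilde x).$$
The graded multiplicities in $\mathcal L_x$ are invariant under $v\mapsto v^{-1}$. So by Proposition 7(a), the graded rank of $N^!(x)$ is obtained from this one by $v\mapsto v^{-1}$.

By (4) and the self-duality of $\tilde L$, both $N^!$ and $(N^*)^\vee$ have the graded ranks of $v^g\mathbf M$. Proposition 6 yields
$$N^!\cong v^g\mathbf M,\qquad N^*\cong v^{-g}\mathbf M^\vee .$$

Thus $\iota$ becomes an injective map $\mathbf M\to\mathbf M^\vee$ of degree $2g$. By (U), the composite
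$$\boldsymbol\Delta(\nu)\twoheadrightarrow\mathbf M\xrightarrow{\ \iota\ }\mathbf M^\vee\hookrightarrow\boldsymbol\Delta(\nu)^\vee$$
is a nonzero scalar multiple of $t^g\phi$. The last map is split over $R$. It follows that $\iota(\mathbf M)\subset t^g\mathbf M^\vee$, and that $J^i\Delta(\nu)$ is the preimage of
$$J^iM(\nu):=\text{the image of }\iota^{-1}(t^{i+g}\mathbf M^\vee)\text{ in }M(\nu).$$

Now evaluate at a simple perverse summand $K$. By Proposition 7(a), $\mathbf M(K)$ has a basis $m_j$ of degrees $d_j=a_j-g$, with $\iota(m_j)=t^{d_j+g}n_j$ for a basis $n_j$ of $\mathbf M^\vee(K)$. Hence all $d_j\ge0$, and
$$(J^iM(\nu))(K)=M(\nu)(K)_{\ge i}.$$

So $J^iM(\nu)=0$ for large $i$, which proves the first assertion of Theorem B. The $i$-th layer is concentrated in degree $i$ at every $K$. It is therefore killed by all Ext classes of positive degree, and is a direct sum of modules $v^iL(\lambda)$. Consequently the multiplicity of $L(\lambda)$ in this layer is the coefficient of $v^i$ in $[M(\nu):L(\lambda)]_v=d^k_{\lambda\nu}(v)$. ∎

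## 7. Hecke and Schur algebras

Let $\mathsf E$ be the exact functor of evaluation at the loadings with positions $x_a=aN$, for a fixed $N\gg0$ and all colourings. Let $\lambda^\dagger$ be obtained by transposing the components of $\lambda$ and reversing their order. We use the following comparison theorems [W2, W3], translated into our conventions.

**(W4)** *The endomorphism algebra of the sum of these loadings in $\mathcal A_0$ is the cyclotomic KLR algebra of type $A^{(1)}_{e-1}$ and charge $s$. In $\tilde{\mathcal A}_0$, for $\tau=0$, it is the one of type $A_\infty$. In $\mathcal A\otimes_{\mathbb C[t]}\mathbb C[[t]]$ it is the Ariki–Koike algebra with parameters (2).*

**(W5)** *If $\vartheta_1\gg\dots\gg\vartheta_l$, then $\mathcal A\otimes_{\mathbb C[t]}\mathbb C[[t]]$ is Morita equivalent to the cyclotomic $q$-Schur algebra with parameters $(q;Q_l^{-1},\dots,Q_1^{-1})$. The equivalence preserves the highest weight structure and sends $\boldsymbol\Delta(\lambda)$ to the Weyl module $W(\lambda^\dagger)$.*

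**Corollary C.** *Let $\tau=0$.*

*(a) Over any field, the graded decomposition matrices of the cyclotomic KLR algebras, for the cell modules of charge $s$, factor as*
$$D_e^k(v)=D^k_\infty(v)\,D^{e,k}_\infty(v),$$
*where $D^{e,k}_\infty(v)$ has entries $d^k_{\lambda\nu}(v)\in\mathbb N[v,v^{-1}]$.*

*(b) Every simple module of the Ariki–Koike algebra over $\mathbb C((t))$, with $q=\zeta\exp(t)$ and $Q_m=q^{s_m}$, has a lattice $\mathsf E\mathbf M\otimes_{\mathbb C[t]}\mathbb C[[t]]$ for some $\nu$. The Jantzen layers for its cell form are semisimple, with multiplicities given by the matrix $D^e_\infty(v)$ of [AJL].*

*Proof.* The nonzero $\mathsf EL(\lambda)$ and $\mathsf E\tilde L(\nu)$ are the simple modules of the two cyclotomic algebras. By (4), $\mathsf EM(\nu)=0$ exactly when $\mathsf E\tilde L(\nu)=0$. So Theorem A restricts to (a).

By Section 6, $\mathbf M$ is the cell module modulo the radical of its form. Over $\mathbb C((t))$ these quotients are all the simple modules, by cellularity. Now apply $\mathsf E$ to Theorem B. ∎

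**Corollary D (Yvonne's conjecture).** *Suppose $s_m-s_{m+1}\ge n$ for all $m<l$, and put $s^\dagger=(-s_l,\dots,-s_1)$. Consider the cyclotomic $q$-Schur algebra $\mathcal S$ over $\mathbb C[[t]]$ with parameters*
$$q=\zeta\exp(t),\qquad u_m=\zeta^{s_m^\dagger}\exp\big((s^\dagger_m-me/l)\,t\big).$$
*The Jantzen layers of its Weyl modules at $t=0$ are semisimple, and*
$$G_e(\lambda)=\sum_{\nu}\sum_{i\ge0}\big[J^iW(\nu^\dagger)/J^{i+1}W(\nu^\dagger):L_{\mathcal S}(\lambda^\dagger)\big]\,v^i\,\nu .$$

These parameters are the completion of Yvonne's modular system for the charge $s^\dagger$. We take dominant charges to be decreasing, as in his example. We also conjugate the charge together with the multipartitions, as is needed for the blocks to match.

*Proof.* Take $\theta_m\in(0,1)$ and labels $\sigma_m=s_m-me/l$. The graded decomposition numbers at $t=0$ do not depend on $\sigma$, so they are the coefficients of $G_e$.

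The point $\vartheta$ lies in the convex region $\vartheta_m-\vartheta_{m+1}>n-1$. By Remark 1, we may move it freely in this region.

First reverse the order of the $\theta_m$. Numbering the components backwards, we may then apply Theorem B with the distinct values $\tau_m=-me/l$. Here $M(\nu)=\Delta(\nu)$. So the Jantzen layers of $\Delta(\nu)$ are semisimple, with multiplicities given by $G_e$.

Next move the $\vartheta_m$ far apart and apply (W5). The parameters $Q_{l+1-m}^{-1}$ equal the $u_m$ up to a common unit, which does not change the algebra. On both sides, the Jantzen filtration is defined by a generator of the rank one module of maps from the standard to the costandard object. The equivalence therefore preserves it. ∎
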